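\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\pf}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmR}{Theorem R}
\newtheorem*{thmS}{Theorem S}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[The Exact Rate Function for Quasi-Periodic NLS]{The Exact Rate Function at Logarithmic Times for 1D Quasi-Periodic Cubic NLS}
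\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the weakly nonlinear focusing cubic Schr\"odinger equation on the line with Gaussian quasi-periodic data. Xu and Li showed that, at the critical time scale multiplied by a logarithm, the Gaussian rate function of the spatial supremum survives for a small prefactor and can fail for a large one. We compute the rate function for every prefactor and almost every frequency vector. It is the Gaussian parabola \emph{cut off at an explicit height}, which is inversely proportional to the prefactor. For \emph{every} nonresonant frequency vector we find the exact prefactor at which persistence ends; it is positive if and only if the vector is Diophantine. The results hold for every strength exponent $\alpha>1$, every amplitude threshold and every summable product polynomial decay.
\end{abstract}

\maketitle
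\tableofcontents

\section{Introduction}

\subsection{The Problem and Main Results}
\emph{When exactly does the initial Gaussian rate function break down, and what replaces it?} We answer both questions for
\begin{equation}\label{eq:nls}
 \iu\partial_tu+\partial_{xx}u+\eps^\alpha|u|^2u=0,\qquad
 u(0,x)=\sum_{n\in\Z^\nu}c(n)g_ne^{\iu\langle n,\omega\rangle x},\qquad x\in\R.
\end{equation}
Throughout, $\alpha>1$ and $\nu\ge2$ are arbitrary, and $\omega\in\R^\nu$ is \emph{nonresonant}: $\langle n,\omega\rangle\ne0$ for $n\neq0$. The $g_n$ are independent standard complex Gaussians, so that $\Ee|g_n|^2=1$. With $\langle k\rangle=1+|k|$, we assume
\begin{equation}\label{eq:decay}
 \frac{A^{-1}}{w(n)}\le|c(n)|\le\frac{A}{w(n)},\qquad
 w(n):=\prod_{j=1}^\nu\langle n_j\rangle^{\rho_j},\qquad 1<\rho_1\le\dots\le\rho_\nu .
\end{equation}
The condition $\rho_1>1$ is exactly what makes the initial Fourier series absolutely convergent almost surely. Put
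\[
 S:=\sum_n|c(n)|^2,\qquad S_*:=\max_n|c(n)|^2<S,\qquad \mu:=\eps^{\alpha-1}.
\]
For waves of height $\eps^{-1/2}$, the \emph{critical time scale} is $\mu^{-1}$.

Let $u$ be the maximal solution with summable Fourier coefficients. Our observables are
\[
 Y_\eps(t):=\sqrt\eps\,\|u(t)\|_{L^\infty(\R)},\qquad Y^*_\eps(t):=\sup_{0\le t'\le t}Y_\eps(t').
\]
We set $Y_\eps(t)=\infty$ beyond the lifespan. The tail estimates below do not depend on this convention, because every lower bound is obtained on an event where the solution exists.

The arithmetic of $\omega$ enters through the least weight of a small frequency,
\begin{equation}\label{eq:W}
 W(r):=\min\{w(m):m\ne0,\ |\langle m,\omega\rangle|\le r\},
\end{equation}
and its exponents
\[
 \sigma_-:=\liminf_{r\to0^+}\frac{\log W(r)}{2|\log r|},\qquad
 \sigma_+:=\limsup_{r\to0^+}\frac{\log W(r)}{2|\log r|}.
\]
Thus $\sigma_->0$ if and only if $\omega$ is \emph{Diophantine}, that is, $|\langle m,\omega\rangle|\gtrsim|m|^{-\tau}$ for some $\tau$. We call $\omega$ \emph{regular}, with exponent $\sigma$, if $\sigma_-=\sigma_+=\sigma>0$. For $\ell,z\in[0,\infty]$, define
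\[
 I_\ell(z):=\min\Bigl\{\frac{z^2}{S},\ \frac{\ell}{S_*}\Bigr\}.
\]

\begin{thmR}[The Exact Rate Function]
Almost every $\omega\in\R^\nu$, and every nonresonant $\omega$ with algebraic entries, is regular with exponent
\begin{equation}\label{eq:sigma}
 \sigma_\rho:=\min_{2\le k\le\nu}\frac{\rho_1+\dots+\rho_k}{2(k-1)}.
\end{equation}
Let $\omega$ be regular with exponent $\sigma$, let $\pf\in(0,\infty)$, and let $t_\eps\sim\pf\,\mu^{-1}|\log\mu|$. Then $Y_\eps(t_\eps)$ satisfies the large deviation principle (LDP) on $[0,\infty]$ with speed $\eps^{-1}$ and rate function $I_{\sigma/\pf}$. In particular, for every $z>0$,
\begin{equation}\label{eq:main}
 \lim_{\eps\to0^+}\eps\log\Pp\bigl(\|u(t_\eps)\|_\infty>z\eps^{-1/2}\bigr)
 =-\min\Bigl\{\frac{z^2}{S},\ \frac{\sigma}{\pf S_*}\Bigr\}.
\end{equation}
The event $\{Y_\eps^*(t_\eps)>z\}$ has the same rate.
\end{thmR}

We say that the Gaussian rate \emph{persists} on an interval $J_\eps$ at level $z$ if
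\[
 \eps\log\Pp(Y_\eps(t)>z)\longrightarrow-z^2/S\qquad\text{uniformly for }t\in J_\eps .
\]

\begin{thmS}[The Sharp Threshold for Every Frequency Vector]
Let $\omega$ be nonresonant, $z>0$ and $\pf\in(0,\infty)$.
\begin{enumerate}
\item If $t_\eps\sim\pf\,\mu^{-1}|\log\mu|$, then
\begin{align*}
 \limsup_{\eps\to0^+}\eps\log\Pp(Y_\eps(t_\eps)>z)&=-I_{\sigma_-/\pf}(z),\\
 \liminf_{\eps\to0^+}\eps\log\Pp(Y_\eps(t_\eps)>z)&\le-I_{\sigma_+/\pf}(z).
\end{align*}
\item The Gaussian rate persists on $[0,\pf\,\mu^{-1}|\log\mu|]$ at level $z$ if and only if
\[
 \pf\le\pf_*(z):=\frac{\sigma_-S}{S_*z^2}.
\]
\item For every fixed $C$, the Gaussian rate persists on $[0,C\mu^{-1}]$ at level $z$.
\item If $\mu t_\eps/|\log\mu|\to\infty$, then
\[
 \limsup_{\eps\to0^+}\ \sup_{0\le t\le t_\eps}\eps\log\Pp(Y_\eps(t)>z)=0.
\]
For regular $\omega$ this is a limit, and hence $\eps\log\Pp(Y^*_\eps(t_\eps)>z)\to0$.
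\end{enumerate}
\end{thmS}

By (i), if $\omega$ is Diophantine but not regular, the limit in \eqref{eq:main} does not exist for $\pf>\pf_*(z)$. So Theorem~R covers every Diophantine vector for which such a statement is possible. The time scale in (iii) is optimal in the class of nonresonant vectors; see Remark~\ref{rem:baire}. Part (iv) concerns a whole time interval. We do not determine the rate at a single prescribed time much longer than $\mu^{-1}|\log\mu|$.

\subsection{Background and Related Work}
\noindent\emph{Large Deviations in the Periodic Setting.}
The large deviation description of rogue waves goes back to Dematteis, Grafke and Vanden-Eijnden \cite{DGV18}. For the cubic NLS on the circle, Garrido, Grande, Kurianski and Staffilani \cite{GGKS23} proved that the rate is Gaussian at the critical time scale, by comparison with the resonant flow. Liang and Wang \cite{LW25} and Fan and Ye \cite{FY25} allowed slowly decaying coefficients. For periodic KdV, the Gaussian rate holds at all polynomial times \cite{BDG26}.

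\medskip\noindent\emph{The Quasi-Periodic Setting.}
Xu and Li treated subcritical times in \cite{XL26a}. The closest work is their second paper \cite{XL26b}, which contains two main results. For Diophantine $\omega$ with exponent $\tau$ and $\rho_1>\nu+2\tau$, the Gaussian rate persists when $\pf$ is small enough. For $c=1/w$ with large $\rho_j$, for $\alpha$ close to $1$ and for a suitable large $\pf$, the rate at level $z=2$ is at most $1<4/S$ along a sequence $\eps_j\to0$. We take two ideas from that paper. One is to place a periodic breather on the multiples of a small frequency of the module. The other is to bound the probability of a tube around it by a Gaussian translation. Global solutions for sufficiently smooth bounded data were recently constructed in \cite{KWXZ26}, without an explicit growth rate; we do not use that result.

\medskip\noindent\emph{Modulational Instability and Breathers.}
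The mechanism behind \eqref{eq:main} is the sideband instability of a plane wave \cite{BF67}. For periodic perturbations with finitely many unstable modes, Grinevich and Santini \cite{GS18} describe the resulting large waves, which appear after a time logarithmic in the size of the perturbation. The breathers with several unstable modes are classical \cite{AKM88}, and the additivity of their peak heights is proved in \cite{CANB16}.

\subsection{Main Contributions}
\begin{enumerate}
\item \emph{Matching Bounds for Every Prefactor.}
We close the gap between the two results of \cite{XL26b} and identify the rate after breakdown. Take the example of \cite[Section~5]{XL26b}: $\omega=(1,\sqrt2)$, $\rho=(12,12)$, $c=1/w$ and $z=2$. Failure is shown there at $\pf=15$ for $\alpha<1+1/4500$. Here $\sigma=12$ and $S_*=1$, so the transition occurs at $\pf_*=3S\approx3$ for all $\alpha>1$, and the rate at $\pf=15$ equals $4/5$.

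\item \emph{A Bounded Rate Function.}
Above a certain level, all heights have the same exponential cost. Consequently, for any $\pf>0$, however small, the Gaussian rate fails at all sufficiently high levels.

\item \emph{The Role of the Hypotheses.}
No decay beyond summability is needed. The Diophantine condition is unnecessary at the critical time scale, and it is necessary for any logarithmic extension.
\end{enumerate}

\subsection{Main Difficulties and Proof Strategy}
Formula \eqref{eq:main} has a simple explanation. In the slow time $s=\mu t$, a mode of normalized amplitude $a$ amplifies its \emph{sidebands}, the frequencies at distance of order $\sqrt\mu$ from it, by at most $e^{a^2s}$. At bounded Gaussian cost, these sidebands have initial size at most about $1/W(\sqrt\mu)\approx\mu^\sigma$. They matter at $s=\pf|\log\mu|$ precisely when $a^2\ge\sigma/\pf$, and the cheapest such mode costs $\sigma/(\pf S_*)$. Three points must be addressed to prove this.

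\begin{enumerate}
\item \emph{Errors Larger than the Sidebands.}
The error of the resonant approximation and the Gaussian noise may be far larger than $\mu^\sigma$. We therefore cannot let them grow like $e^{a^2s}$. We measure the error in a weighted $\ell^{1/\theta}$ norm whose parameter $\theta$ increases linearly in time. The sidebands form a set of very small measure, and H\"older's inequality turns the change of exponent into a gain that cancels their growth. Moving exponents are familiar from hypercontractivity \cite{Gro75} and from estimates with loss for transport equations \cite{BC94}.

\item \emph{Coupling between Different Modes.}
Very close sidebands of different large modes interact resonantly. A direct estimate would replace the growth rate $a^2$ by a larger one. We show that this coupling is triangular and causes only linear growth.

\item \emph{Unlimited Height at No Extra Cost.}
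A single Akhmediev breather amplifies its background by a factor less than $3$. We use breathers of arbitrary order whose unstable modes all grow at nearly the maximal rate. They reach any prescribed height as soon as $a^2>\sigma/\pf$.
\end{enumerate}

\subsection{Organization of the Paper and Proof Routes}
Section~\ref{sec:setting} sets up the spaces and the Gaussian and arithmetic estimates. Section~\ref{sec:stable} proves the resonant approximation below the instability threshold. This yields the upper bound and the Gaussian branch of the lower bound. Section~\ref{sec:unstable} uses breathers to obtain the flat branch of the lower bound. Section~\ref{sec:proofs} combines the two routes.

\section{Functional Setting}\label{sec:setting}

\subsection{Normalization}
Put $K_n:=\langle n,\omega\rangle/\sqrt\mu$, and let $v_n(s)$ be $\sqrt\eps$ times the $n$th Fourier coefficient of $u(s/\mu)$. For sequences on $\Z^\nu$, write
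\[
 (\cD f)_n:=\partial_sf_n+\iu K_n^2f_n,\qquad
 \cN(f,g,h)_k:=\sum_{n_1-n_2+n_3=k}f_{n_1}\overline{g_{n_2}}h_{n_3}.
\]
Then \eqref{eq:nls} becomes
\begin{equation}\label{eq:v}
 \cD v=\iu\cN(v,v,v),\qquad v(0)=d,\qquad d_n:=\sqrt\eps\,c(n)g_n .
\end{equation}
This is the equation $\iu q_s+q_{yy}+|q|^2q=0$ for $q=\sum_nv_ne^{\iu K_ny}$. In deterministic statements, $d$ denotes an arbitrary initial sequence. We have $Y_\eps(t)=[v(\mu t)]_\infty$, where
\[
 [f]_\infty:=\sup_{y\in\R}\Bigl|\sum_nf_ne^{\iu K_ny}\Bigr|\le\|f\|_{\ell^1}.
\]

\subsection{A Scale of Convolution Algebras}
Let $\varpi$ be the probability measure on $\Z^\nu$ proportional to $1/w$. For $0<\theta\le1$, let $X_\theta$ be the space with norm
\[
 \|f\|_\theta:=\|f/\varpi\|_{L^{1/\theta}(\varpi)}=\|\varpi^{\theta-1}f\|_{\ell^{1/\theta}}.
\]
Then $\|f\|_1=\|f\|_{\ell^1}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
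 \|\one_Ef\|_{\theta'}\le\varpi(E)^{\theta'-\theta}\|f\|_\theta,\qquad E\subset\Z^\nu,\quad\theta\le\theta'\le1 .
\end{equation}
In particular, the norms decrease with $\theta$. They are invariant under $n\mapsto-n$. Since $w(n+k)\le w(n)w(k)$, translation by $k$ has norm at most $w(k)$ on $X_\theta$. We write $|\rho|=\sum_j\rho_j$, so that $w(jm)\le\langle j\rangle^{|\rho|}w(m)$ for $j\in\Z$.

\begin{lemma}[Uniform Trilinear Estimate]\label{lem:algebra}
There is $C=C(\rho)$ such that
\[
 \|\cN(f,g,h)\|_\theta\le C\|f\|_\theta\|g\|_\theta\|h\|_\theta,\qquad0<\theta\le1.
\]
\end{lemma}
\begin{proof}
For integers $k,l$, one of $\langle l\rangle$ and $\langle k-l\rangle$ is at least $\langle k\rangle/2$. Since $\rho_j>1$, this gives $\sum_l\langle l\rangle^{-\rho_j}\langle k-l\rangle^{-\rho_j}\lesssim\langle k\rangle^{-\rho_j}$. Hence $\varpi*\varpi\le C_0\varpi$. Let $p=1/\theta$, $|f|=\varpi F$ and $|g|=\varpi G$. By H\"older's inequality,
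\[
 |(f*g)_n|^p\le(C_0\varpi(n))^{p-1}\sum_k\varpi(k)\varpi(n-k)F_k^pG_{n-k}^p .
\]
Multiplying by $\varpi(n)^{1-p}$ and summing gives $\|f*g\|_\theta\le C_0^{1-\theta}\|f\|_\theta\|g\|_\theta$. Apply this twice.
\end{proof}

The linear flow is a strongly continuous group of isometries of $X_\theta$. By contraction, \eqref{eq:v} has a unique solution in $X_\theta$, bounded by $2\|d\|_\theta$, for a time $\gtrsim\|d\|_\theta^{-2}$. The implicit constant does not depend on $\theta$.

Given $T>0$ and $\theta_0\in(0,1)$, we use the \emph{moving exponent}
\begin{equation}\label{eq:theta}
 \theta(s):=\theta_0+(1-\theta_0)s/T,\qquad0\le s\le T.
\end{equation}

\begin{lemma}[Bootstrap with a Moving Exponent]\label{lem:boot}
Let $V$ have $C^1$ coefficients on $[0,T]$, with $V$ and $\cD V$ bounded in $X_{\theta_0}$. Let $v$ be a maximal solution of \eqref{eq:v}, and put $\beta(s):=\|v(s)-V(s)\|_{\theta(s)}$. Let $\eta>0$ and $\beta(0)\le\eta$. Suppose that, for every $s_1\in[0,T]$,
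\[
 v\text{ exists and }\beta\le2\eta\text{ on }[0,s_1]\quad\Longrightarrow\quad\beta(s_1)\le\eta .
\]
Then $v$ exists and $\beta\le\eta$ on $[0,T]$.
\end{lemma}
\begin{proof}
If $\beta(s_1)\le\eta$, then $\|v(s_1)\|_{\theta(s_1)}$ is bounded independently of $s_1$. The local theory in $X_{\theta(s_1)}$ continues $v$ for a time $\Delta>0$, with $\|\cD(v-V)\|_{\theta(s_1)}\le C'$. Both $\Delta$ and $C'$ are independent of $s_1$, and we may assume $C'\Delta\le\eta$. For $s_1\le s\le\min\{s_1+\Delta,T\}$,
\[
 \beta(s)\le\|v(s)-V(s)\|_{\theta(s_1)}\le\eta+C'\Delta\le2\eta .
\]
Starting at $s_1=0$, the hypothesis improves this bound to $\eta$ at each step. Finitely many steps reach $T$.
\end{proof}

\subsection{Gaussian Estimates}
The \emph{Gaussian cost} of a sequence $h$ is
\[
 \|h\|_\cH^2:=\sum_n|h_n|^2/|c(n)|^2 .
\]

\begin{lemma}[Tails and Translated Balls]\label{lem:gauss}
Fix $\theta\in(0,1]$. There is $C_1=C_1(A,\rho)$ such that, for fixed $r>0$ and $\eps\to0^+$,
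\begin{equation}\label{eq:tails}
\begin{aligned}
 \eps\log\Pp(\|d\|_1\ge r)&\le-r^2/S+o(1),\\
 \eps\log\Pp(\max\nolimits_n|d_n|\ge r)&\le-r^2/S_*+o(1),\\
 \eps\log\Pp(\|d\|_\theta\ge r)&\le-r^2/C_1+o(1).
\end{aligned}
\end{equation}
Moreover, for all small $\eps$ and all $h$ of finite cost,
\begin{equation}\label{eq:ball}
 \Pp\bigl(\|d-h\|_\theta\le\eps^{1/4}\bigr)\ge\tfrac12e^{-\|h\|_\cH^2/\eps}.
\end{equation}
\end{lemma}
\begin{proof}
Since $|c|\lesssim\varpi$, we have $\Ee\|d\|_\theta^{1/\theta}\lesssim_\theta\eps^{1/(2\theta)}$. Thus each of the three norms in \eqref{eq:tails} has mean $O(\sqrt\eps)$. Their squares are bounded by $B\|\cdot\|_\cH^2$, with $B=S$, $S_*$ and $C_1$ respectively. For such a norm $N$, the Gaussian concentration inequality reads
\[
 \Pp\bigl(N(d)\ge\Ee N(d)+r\bigr)\le e^{-r^2/(B\eps)}.
\]
This proves \eqref{eq:tails}. For a symmetric Borel set $\mathsf B$, the Cameron--Martin formula gives $\Pp(d\in h+\mathsf B)\ge e^{-\|h\|_\cH^2/\eps}\Pp(d\in\mathsf B)$. See \cite{Bog98} for both facts. Markov's inequality now gives \eqref{eq:ball}.
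\end{proof}

\subsection{Small Frequencies}
The set of all small frequencies has almost the same measure as its cheapest element.

\begin{lemma}[Measure of the Sidebands]\label{lem:side}
For every $\delta>0$ there is $C_\delta$ such that, for all $r>0$,
\[
 \varpi\bigl(\{m:0<|\langle m,\omega\rangle|\le r/2\}\bigr)\le C_\delta W(r)^{-1+\delta}.
\]
\end{lemma}
\begin{proof}
Call the set $\mathcal R$ and put $W'=2^{-|\rho|}W(r)$. We may assume $W'\ge1$ and $1-\delta\ge1/\rho_1$. By \eqref{eq:W}, $w\ge W(r)$ at every element of $\mathcal R$ and at every difference of two distinct elements.

Consider a dyadic block $\{m:N_j\le\langle m_j\rangle<2N_j\ \text{for all }j\}$ that meets $\mathcal R$. Then $H:=\prod_jN_j^{\rho_j}\ge W'$. Choose real numbers $M_j\in[1,N_j]$ with $\prod_jM_j^{\rho_j}=W'$. The block is covered by at most
\[
 5^\nu\prod_j(N_j/M_j)\le5^\nu(H/W')^{1/\rho_1}\le5^\nu(H/W')^{1-\delta}
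\]
half-open boxes with sides $M_j$. Two points $m,m'$ of one box satisfy $\langle m_j-m_j'\rangle<2M_j$, and so $w(m-m')<W(r)$. Each box therefore contains at most one point of $\mathcal R$. Since $\varpi\lesssim1/H$ on the block, its contribution is $O(H^{-\delta}W(r)^{-1+\delta})$. Sum over the dyadic numbers $N_j$.
\end{proof}

\begin{lemma}[The Generic Exponent]\label{lem:generic}
For every nonresonant $\omega$ one has $\sigma_+\le\sigma_\rho$. For almost every $\omega$, and for every nonresonant $\omega$ with algebraic entries, $\sigma_-=\sigma_+=\sigma_\rho$.
\end{lemma}
\begin{proof}
Let $2\le k\le\nu$ and let $Q\ge1$ be an integer. The pigeonhole principle gives $m\ne0$, supported on the first $k$ coordinates, with $|m|_\infty\le Q$ and $|\langle m,\omega\rangle|\lesssim Q^{1-k}$. Since $w(m)\lesssim Q^{\rho_1+\dots+\rho_k}$, we obtain $\sigma_+\le\sigma_\rho$.

We claim that, in both of the stated cases,
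\begin{equation}\label{eq:mult}
 |\langle m,\omega\rangle|\gtrsim_\delta|m|_\infty^{1-\delta}\prod_j\langle m_j\rangle^{-1}
 \qquad(m\ne0,\ \delta>0).
\end{equation}
In a bounded set of vectors $\omega$, the condition $|\langle m,\omega\rangle|\le r$ has measure $O(r/|m|_\infty)$. Hence \eqref{eq:mult} holds almost everywhere by the Borel--Cantelli lemma. For the algebraic case we use Schmidt's theorem \cite{Sch70}: if $1,a_1,\dots,a_k$ are real algebraic numbers, linearly independent over $\mathbb Q$, then
\[
 \operatorname{dist}(q_1a_1+\dots+q_ka_k,\Z)\gtrsim_\delta|q_1\cdots q_k|^{-1-\delta}
\]
for all nonzero integers $q_1,\dots,q_k$. Choose $i$ with $|m_i|=|m|_\infty$, and apply this to the ratios $\omega_j/\omega_i$ with $j\ne i$ and $m_j\ne0$. This gives \eqref{eq:mult}, which is trivial if there is no such $j$.

Put $x_j=\log\langle m_j\rangle$. By \eqref{eq:sigma}, $\sum_{j\in J}\rho_j\ge2\sigma_\rho(|J|-1)$ for every index set $J$. Take $J=\{j:x_j>x\}$ and integrate over $0<x<\max_jx_j$ to get
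\[
 \log w(m)\ge2\sigma_\rho\Bigl(\sum_jx_j-\max_jx_j\Bigr).
\]
Together with \eqref{eq:mult}, this yields
\[
 -\log|\langle m,\omega\rangle|\le\bigl((2\sigma_\rho)^{-1}+\delta\bigr)\log w(m)+C_\delta .
\]
Hence $\sigma_-\ge\sigma_\rho$.
\end{proof}

\section{Resonant Approximation and LDP below the Instability Threshold}\label{sec:stable}

We first approximate the solution by finitely many resonantly rotating modes, under a condition that balances their growth rate against the measure of their sidebands. We then verify this condition in terms of $W$ and derive the probability estimates.

\subsection{Stability of Separated Modes}
Let $T\ge2$ and $D:=T^{12}$. Let $\Lambda\subset\Z^\nu$ be a finite set such that
\begin{equation}\label{eq:sep}
 |K_n-K_{n'}|\ge D\qquad(n,n'\in\Lambda,\ n\ne n').
\end{equation}
Its sideband set is $E:=\{n+m:n\in\Lambda,\ 0<|K_m|\le D/4\}$. Given $d$, put
\[
 M:=\sum_{n\in\Lambda}|d_n|^2,\qquad
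 U_n(s):=\one_\Lambda(n)\,d_ne^{\iu s(2M-|d_n|^2-K_n^2)}.
\]

\begin{proposition}[Stability of Separated Modes]\label{prop:stable}
For every $R\ge1$ there is $T_0=T_0(R,\rho)$ with the following property. Let $T\ge T_0$, $\theta_0\in(0,1)$ and $\ell_0>0$. Assume \eqref{eq:sep} and
\begin{gather}
 \|d\|_{\theta_0}\le R,\qquad\|\one_{\Lambda^c}d\|_{\theta_0}\le T^{-5},\label{eq:hyp1}\\
 \max_n|d_n|^2\le\ell_0,\qquad\varpi(E)^{1-\theta_0}\le e^{-\ell_0T}.\label{eq:hyp2}
\end{gather}
Then the solution of \eqref{eq:v} exists on $[0,T]$, and $\|v(s)-U(s)\|_1\le T^{-3}$ there.
\end{proposition}

\begin{proof}
Put $b=v-U$ and $\beta(s)=\|b(s)\|_{\theta(s)}$, with $\theta(s)$ as in \eqref{eq:theta}. By Lemma~\ref{lem:boot}, we may assume $\beta\le2T^{-3}$ on $[0,s_1]$, and we must prove $\beta(s_1)\le T^{-3}$. Constants $C$ depend only on $R$ and $\rho$. By Lemma~\ref{lem:algebra}, the sequences $U$, $b$, $\cD U$ and $\cD b$ have $X_{\theta(s)}$ norm at most $C$ on $[0,s_1]$.

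\step{Step 1. Slow and Fast Interactions.}
The phase of an interaction $n_1-n_2+n_3=k$ is
\begin{align*}
 \Sigma&:=K_{n_1}^2-K_{n_2}^2+K_{n_3}^2-K_k^2\\
 &\phantom{:}=2(K_{n_1}-K_{n_2})(K_{n_2}-K_{n_3})=-2(K_k-K_{n_1})(K_k-K_{n_3}).
\end{align*}
Call a term \emph{fast} if $|\Sigma|\ge D^{1/2}$. We expand $\cN(v,v,v)$ and sort the terms of degree at most one in $b$, using \eqref{eq:sep}. Below, $n,n'\in\Lambda$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Among the terms with three factors $U$, those with $n_2\in\{n_1,n_3\}$ sum to $(2M-|U_k|^2)U_k=-\iu(\cD U)_k$. The others are fast.
\item Consider $2U_n\overline{U_{n'}}b_{n'+m}$, with output $k=n+m$. The terms with $n=n'$ sum to $2Mb_k$. If $n\ne n'$, then $|\Sigma|\ge2D|K_m|$, so the term is fast when $|K_m|>D^{-1/2}$.
\item Consider $U_n\overline{b_{n+n'-k}}U_{n'}$, with output $k$. If $n=n'$, it is fast when $|K_k-K_n|>D/4$. If $n\ne n'$, one of $|K_k-K_n|$ and $|K_k-K_{n'}|$ is at least $D/2$, so it is fast when both exceed $D^{-1/2}$.
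\end{enumerate}
Let $\mathcal F$ be the sum of the terms just shown to be fast. Put $\chi_m=1$ if $|K_m|\le D^{-1/2}$, and $\chi_m=0$ otherwise. Each $k\in\Lambda\cup E$ is uniquely of the form $n+m$ with $n\in\Lambda$ and $|K_m|\le D/4$. Define a real-linear operator $\mathcal A(s)$ by $(\mathcal Af)_k=2Mf_k$ for $k\notin\Lambda\cup E$, and
\begin{align*}
 (\mathcal Af)_{n+m}={}&2Mf_{n+m}+U_n^2\overline{f_{n-m}}+\chi_mK_m^2f_{n+m}\\
 &+2\chi_m\sum_{n'\in\Lambda\setminus\{n\}}\bigl(U_n\overline{U_{n'}}f_{n'+m}+U_nU_{n'}\overline{f_{n'-m}}\bigr).
\end{align*}
It consists of the remaining terms of (b) and (c), together with the added multiplier $\chi_mK_m^2\le D^{-1}$. By Lemma~\ref{lem:algebra}, it has norm at most $C$ on $X_\theta$ for $\theta\ge\theta_0$. We obtain
\begin{equation}\label{eq:b}
 \cD b=\iu\mathcal Ab+\iu\mathcal F+\mathcal Q,\qquad
 \|\mathcal Q(s)\|_{\theta(s)}\le C\beta(s)^2+D^{-1}\beta(s)\le CT^{-6}.
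\end{equation}

\step{Step 2. The Slow Propagator.}
Let $\mathcal U(s,s')$ be the propagator of $\cD f=\iu\mathcal Af$. We claim that
\begin{equation}\label{eq:prop}
 \|\mathcal U(s,s')\|_{X_{\theta(s')}\to X_{\theta(s)}}\le CT,\qquad0\le s'\le s\le T.
\end{equation}
Let $f$ solve this linear equation and put $\tau=s-s'$. Outside $\Lambda\cup E$, the moduli $|f_k|$ are constant. For $n\in\Lambda$, write $U_n=r_ne^{\iu\phi_n}$ with $r_n=|d_n|$ and $\dot\phi_n=2M-r_n^2-K_n^2$; put $r_n=0$ otherwise. For $n\in\Lambda$ and $|K_m|\le D/4$, set
\[
 \xi_{n,m}:=e^{-\iu\phi_n}f_{n+m},\qquad P_{n,m}:=\xi_{n,m}+\overline{\xi_{n,-m}}.
\]
The equation becomes
\begin{equation}\label{eq:xi}
\begin{aligned}
 \dot\xi_{n,m}={}&-\iu\bigl(2K_nK_m+(1-\chi_m)K_m^2\bigr)\xi_{n,m}\\
 &+\iu r_n^2P_{n,m}+2\iu\chi_mr_n\sum_{n'\in\Lambda\setminus\{n\}}r_{n'}P_{n',m}.
\end{aligned}
\end{equation}

\emph{Very close sidebands: $\chi_m=1$.} This case includes $m=0$. Add \eqref{eq:xi} to the conjugate of the same equation for $-m$. Since $\overline{P_{n,-m}}=P_{n,m}$, the coupling terms cancel and $\dot P_{n,m}=-2\iu K_nK_mP_{n,m}$. Thus each $|P_{n,m}|$ is constant, and \eqref{eq:xi} gives
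\[
 |\xi_{n,m}(s)|\le|\xi_{n,m}(s')|+2\tau r_n\sum_{n'\in\Lambda}r_{n'}\bigl(|\xi_{n',m}(s')|+|\xi_{n',-m}(s')|\bigr).
\]

\emph{Other sidebands: $\chi_m=0$.} Now $n\pm m\in E$, and $\partial_s|\xi_{n,\pm m}|\le r_n^2|\xi_{n,\mp m}|$ almost everywhere. The sum of the two moduli grows by at most $e^{\ell_0\tau}$, so
\[
 |\xi_{n,m}(s)|\le|\xi_{n,m}(s')|+\tau e^{\ell_0\tau}r_n^2\bigl(|\xi_{n,m}(s')|+|\xi_{n,-m}(s')|\bigr).
\]

Put $F=\cN(r,r,|f(s')|)+\cN(r,|f(s')|,r)$. In all cases we have the pointwise bound
\[
 |f(s)|\le|f(s')|+2\tau\bigl(1+e^{\ell_0\tau}\one_E\bigr)F .
\]
Lemma~\ref{lem:algebra} gives $\|F\|_{\theta(s')}\le C\|f(s')\|_{\theta(s')}$. By \eqref{eq:holder} and \eqref{eq:hyp2},
\[
 e^{\ell_0\tau}\|\one_EF\|_{\theta(s)}\le e^{\ell_0\tau}\varpi(E)^{(1-\theta_0)\tau/T}\|F\|_{\theta(s')}\le\|F\|_{\theta(s')}.
\]
This proves \eqref{eq:prop}.

\step{Step 3. Removing the Fast Terms.}
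Each term of $\mathcal F_k$ has the form $f_{n_1}\overline{g_{n_2}}h_{n_3}$ with $f,g,h\in\{U,b\}$. It satisfies
\begin{align*}
 (\partial_s+\iu K_k^2)(f_{n_1}\overline{g_{n_2}}h_{n_3})={}&-\iu\Sigma f_{n_1}\overline{g_{n_2}}h_{n_3}+(\cD f)_{n_1}\overline{g_{n_2}}h_{n_3}\\
 &+f_{n_1}\overline{(\cD g)_{n_2}}h_{n_3}+f_{n_1}\overline{g_{n_2}}(\cD h)_{n_3}.
\end{align*}
Let $\mathcal B$ be obtained from $\mathcal F$ by dividing each term by $-\Sigma$. Termwise differentiation is legitimate because $U,b,\cD U,\cD b$ are continuous in $\ell^1$. Since $|\Sigma|\ge T^6$, Lemma~\ref{lem:algebra}, applied to absolute values, gives
\[
 \|\mathcal B(s)\|_{\theta(s)}+\|\cD\mathcal B(s)-\iu\mathcal F(s)\|_{\theta(s)}\le CT^{-6}.
\]
By \eqref{eq:b}, the sequence $\tilde b=b-\mathcal B$ therefore solves $\cD\tilde b=\iu\mathcal A\tilde b+\widetilde{\mathcal Q}$, with $\|\widetilde{\mathcal Q}(s)\|_{\theta(s)}\le CT^{-6}$.

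\step{Step 4. Closing the Bootstrap.}
By \eqref{eq:hyp1}, $\|\tilde b(0)\|_{\theta_0}\le CT^{-5}$. Duhamel's formula holds in $\ell^1$, so Minkowski's inequality and \eqref{eq:prop} yield
\[
 \beta(s_1)\le CT^{-6}+CT\cdot T^{-5}+CT\int_0^{s_1}T^{-6}\,ds\le CT^{-4}.
\]
This is at most $T^{-3}$ for $T\ge T_0$.
\end{proof}

\subsection{Comparison with the Resonant Flow}
From here to the end of Section~\ref{sec:unstable}, $\eps$ tends to zero, possibly along a sequence, and $T=T_\eps$. For $\ell\in[0,\infty]$, we consider the hypothesis
\begin{equation}\label{eq:H}
 T\to\infty,\qquad T=O(|\log\eps|),\qquad
 \liminf\frac{\log W(T^{12}\sqrt\mu)}{T}\ge\ell .
\end{equation}
The \emph{resonant flow}, as in \cite{GGKS23,XL26b}, is the group
\[
 \Phi_s(d)_n:=d_n\exp\bigl(\iu s(2\|d\|_{\ell^2}^2-|d_n|^2-K_n^2)\bigr).
\]

\begin{corollary}[Resonant Approximation]\label{cor:res}
Assume \eqref{eq:H} and let $0<\ell_0<\ell$. There is $\theta_1\in(0,1)$ such that the following holds for every $R\ge1$ and all sufficiently small $\eps$. If $\|d\|_{\theta_1}\le R$ and $\max_n|d_n|^2\le\ell_0$, then $v$ exists on $[0,T]$ and
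\[
 \sup_{0\le s\le T}\|v(s)-\Phi_s(d)\|_1\le2T^{-3}.
\]
\end{corollary}
\begin{proof}
Choose $\ell_0<\ell_1<\ell_2<\ell$, and put $\theta_0=1-\ell_0/\ell_1$ and $\theta_1=\theta_0/2$. Fix $N$ with $N(\rho_1-1)\theta_1>5$, and let $\Lambda=\{n:|n|_\infty\le T^N\}$. Then $\varpi(\Lambda^c)\lesssim T^{-N(\rho_1-1)}$, so \eqref{eq:holder} gives \eqref{eq:hyp1} for large $T$.

On $\Lambda-\Lambda$, the weight $w$ is bounded by a power of $T$, whereas $W(D\sqrt\mu)\ge e^{\ell_2T}$ eventually. This gives \eqref{eq:sep}. By Lemma~\ref{lem:side} with $\delta$ small, we also have, for large $T$,
\[
 \varpi(E)\le\sum_{n\in\Lambda}w(n)\,\varpi(\{m:0<|K_m|\le D/2\})
 \le T^Ce^{-(1-\delta)\ell_2T}\le e^{-\ell_1T}.
\]
Hence \eqref{eq:hyp2} holds, and Proposition~\ref{prop:stable} applies. Finally, $0\le\|d\|_{\ell^2}^2-M\le T^{-10}$, so $\|U(s)-\Phi_s(d)\|_1\le T^{-5}+2RT^{-9}$.
\end{proof}

\subsection{The Upper Bound and the Gaussian Branch}

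\begin{proposition}[Probability Bounds below the Threshold]\label{prop:upper}
Assume \eqref{eq:H}, and let $z\in[0,\infty)$.
\begin{enumerate}
\item We have $\limsup\eps\log\Pp(Y_\eps^*(T/\mu)\ge z)\le-I_\ell(z)$.
\item If $(zS_*/S)^2<\ell$, then for every $\eta>0$,
\[
 \liminf\ \inf_{0\le t\le T/\mu}\eps\log\Pp(|Y_\eps(t)-z|<\eta)\ge-z^2/S .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We may assume $z,\ell>0$. Fix $0<z'<z$, $0<\ell_0<\ell$ and $R\ge1$. Since $[\Phi_s(d)]_\infty\le\|d\|_1$, Corollary~\ref{cor:res} shows that, for small $\eps$,
\[
 \{Y_\eps^*(T/\mu)\ge z\}\subset\{\|d\|_1\ge z'\}\cup\{\max\nolimits_n|d_n|^2>\ell_0\}\cup\{\|d\|_{\theta_1}>R\}.
\]
Apply \eqref{eq:tails}, and then let $R\to\infty$, $z'\uparrow z$ and $\ell_0\uparrow\ell$.

(ii) Let $s=\mu t$, $h^0_n=z|c(n)|^2/S$ and $h=\Phi_{-s}(h^0)$. Since $|h_n|=h_n^0$,
\[
 \|h\|_\cH^2=z^2/S,\qquad\max_n|h_n|=zS_*/S,\qquad[\Phi_s(h)]_\infty=z .
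\]
Fix $\ell_0$ strictly between $(zS_*/S)^2$ and $\ell$. On the event $\|d-h\|_{\theta_1}\le\eps^{1/4}$, Corollary~\ref{cor:res} applies with a fixed $R$. The formula for $\Phi_s$ gives $\|\Phi_s(d)-\Phi_s(h)\|_1\le CT\eps^{1/4}\to0$. Hence $Y_\eps(t)=z+o(1)$ on this event, uniformly in $t$. We conclude by \eqref{eq:ball}.
\end{proof}

\section{Higher-Order Breathers and the Flat Branch of the Rate Function}\label{sec:unstable}

We construct periodic solutions of any height that leave the plane wave at nearly the maximal rate. We then embed one of them around the mode of largest variance, and prove that a tube around it is wide enough to contain the Gaussian noise.

\subsection{Breathers of Prescribed Height}
The next lemma uses the classical Darboux construction \cite{AKM88,MS91} and the peak-height argument of \cite{CANB16}. We give the proof because we need periodicity and the decay rate together.

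\begin{lemma}[Breathers with Nearly Maximal Growth]\label{lem:breather}
Let $Z>1$ and $0<\gamma<1$. There are $\kappa>0$ and a smooth solution $q(s,y)=\sum_{j\in\Z}q_j(s)e^{\iu j\kappa y}$ of $\iu q_s+q_{yy}+|q|^2q=0$ such that $\|q(0)\|_\infty=Z$ and, for every $p\ge0$,
\begin{equation}\label{eq:qdecay}
 \sum_j\langle j\rangle^p\,|q_j(s)-\one_{\{j=0\}}e^{\iu s}|\le C_pe^{\gamma s},\qquad s\le0 .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1. The Darboux Transformation.}
The equation $\iu\psi_t+\psi_{xx}+2|\psi|^2\psi=0$ has the Lax pair
\[
 \varphi_x=\begin{pmatrix}\lambda&\psi\\-\bar\psi&-\lambda\end{pmatrix}\varphi,\qquad
 \varphi_t=\iu\begin{pmatrix}2\lambda^2+|\psi|^2&2\lambda\psi+\psi_x\\-2\lambda\bar\psi+\bar\psi_x&-2\lambda^2-|\psi|^2\end{pmatrix}\varphi .
\]
We use the following standard fact \cite{MS91}. Let $\psi$ be a smooth solution. Let $\Pi(t,x)$ be the orthogonal projection of $\C^2$ onto a nonzero solution of its Lax pair at $\lambda=\lambda_1>0$. Then $\tilde\psi=\psi+4\lambda_1\Pi_{12}$ is again a solution. Moreover, $(\lambda+\lambda_1)I-2\lambda_1\Pi$ maps solutions of the Lax pair of $\psi$ to solutions of the Lax pair of $\tilde\psi$.

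Take $\psi=e^{2\iu t}$ and write $\varphi=\operatorname{diag}(e^{\iu t},e^{-\iu t})\Psi$. The Lax pair becomes
\[
 \Psi_x=L\Psi,\qquad\Psi_t=2\iu\lambda L\Psi,\qquad L=\begin{pmatrix}\lambda&1\\-1&-\lambda\end{pmatrix}.
\]
For $\lambda,k>0$ with $\lambda^2+k^2=1$, a basis of solutions is $e^{\pm\iu k(x+2\iu\lambda t)}\mathbf e^\pm$, where $\mathbf e^\pm=(1,-\lambda\pm\iu k)^\top$.

\step{Step 2. Iteration.}
Fix an integer $N\ge Z$. Choose distinct rationals $k_1,\dots,k_N$ so close to $2^{-1/2}$ that $\lambda_j=(1-k_j^2)^{1/2}$ satisfies $\lambda_j>1/2$ and $2\lambda_jk_j>\gamma$. Up to a nonzero scalar factor,
\[
 \Psi_j=\mathbf e_j^++a_j\zeta_j\mathbf e_j^-,\qquad\zeta_j:=e^{-2\iu k_jx+4\lambda_jk_jt},
\]
is a solution at $\lambda_j$. Since $\mathbf e_j^-$ is not parallel to $(1,1)^\top$, we can choose $a_j\in\C$ so that $\Psi_j(0,0)$ is parallel to $(1,1)^\top$. Recursively, let $\Pi_j$ be the orthogonal projection onto
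\[
 G_{j-1}(\lambda_j)\cdots G_1(\lambda_j)\Psi_j,\qquad G_i(\lambda):=(\lambda+\lambda_i)I-2\lambda_i\Pi_i .
\]
For $i<j$, the eigenvalues $\lambda_j\pm\lambda_i$ of $G_i(\lambda_j)$ are nonzero. These vectors therefore do not vanish for any value of $\zeta=(\zeta_1,\dots,\zeta_N)\in\C^N$. After $N$ transformations we obtain the solution
\[
 \psi_N=e^{2\iu t}F(\zeta),\qquad F:=1+4\sum_{j=1}^N\lambda_j(\Pi_j)_{12}\in C^\infty(\C^N).
\]
It is periodic in $x$ because the $k_j$ are rational. At $(t,x)=(0,0)$, induction shows that every $\Pi_j$ projects onto $(1,1)^\top$. Hence $\psi_N(0,0)=1+2\sum_j\lambda_j>Z$.

\step{Step 3. The Limit in the Past.}
For $t\le0$ we have $|\zeta_j|\le e^{2\gamma t}$. Thus $\psi_N-F(0)e^{2\iu t}$ and all its $x$-derivatives are $O(e^{2\gamma t})$. Conservation of mass over a period gives $F(0)\ne0$. The function $F(0)e^{2\iu t}$ is itself a solution, obtained by taking all $a_j=0$. Therefore $|F(0)|=1$.

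Now $\tilde q(s,y)=\overline{F(0)}\,\psi_N(s/2,y/\sqrt2)$ solves the required equation and satisfies \eqref{eq:qdecay}. By continuity, $\|\tilde q(s_0)\|_\infty=Z$ for some $s_0<0$. Take $q(s,y)=e^{-\iu s_0}\tilde q(s+s_0,y)$.
\end{proof}

\subsection{Embedding, Tube Stability and Gaussian Cost}
In addition to \eqref{eq:H}, we now assume that there are nonzero vectors $m_0=m_0(\eps)\in\Z^\nu$ with
\begin{equation}\label{eq:H2}
 K_{m_0}\to0,\qquad\log|K_{m_0}|=o(T),\qquad\limsup\frac{\log w(m_0)}{T}\le\ell .
\end{equation}

\begin{proposition}[The Flat Branch]\label{prop:lower}
Assume \eqref{eq:H} and \eqref{eq:H2} with $\ell\in[0,\infty)$. For every $z>\sqrt\ell$ and $\eta>0$,
\[
 \liminf\eps\log\Pp(|Y_\eps(T/\mu)-z|<\eta)\ge-\ell/S_* .
\]
\end{proposition}
\begin{proof}
Fix $\delta>0$ so small that $a_0:=(\ell+3\delta)^{1/2}<z$ and $e^{5\delta T}\le\eps^{-1/8}$. All estimates below hold for small $\eps$, with constants that may depend on $\delta$ but not on $\eps$.

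\step{Step 1. Embedding.}
Choose $\gamma<1$ with $\gamma a_0^2>\ell+2\delta$. Take $q$ and $\kappa$ from Lemma~\ref{lem:breather} with $Z=z/a_0$. We may assume $K_{m_0}>0$. Set
\[
 m:=\lceil a_0\kappa/K_{m_0}\rceil\,m_0,\qquad a:=K_m/\kappa .
\]
By \eqref{eq:H2}, $a\to a_0$, and eventually
\[
 w(m)\le e^{(\ell+\delta)T},\qquad\gamma a^2\ge\ell+2\delta,\qquad a^2\le\ell+4\delta .
\]
The rescaled solution $ae^{\iu a^2T}q(a^2(s-T),ay)$ has the frequencies $K_{jm}$, $j\in\Z$. Its coefficient sequence $V$ therefore solves $\cD V=\iu\cN(V,V,V)$, and $[V(T)]_\infty=aZ\to z$.

Write $V=V^0+V^1$, where $V^0=ae^{\iu a^2s}\one_{\{0\}}$ is the plane wave. By \eqref{eq:qdecay} with $p=|\rho|$, for $0\le\theta\le1$ and $0\le s\le T$,
\begin{equation}\label{eq:V1}
 \sum_nw(n)^{1-\theta}|V^1_n(s)|\le Ce^{(1-\theta)(\ell+\delta)T}e^{-(\ell+2\delta)(T-s)}.
\end{equation}
Let $E_0=\{n:0<|K_n|\le2a\}$. Lemma~\ref{lem:side} and \eqref{eq:H} give $\varpi(E_0)\le e^{-(\ell-\delta/2)T}$. Hence we can fix $\theta_0\in(0,1)$ so small that
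\begin{equation}\label{eq:E0}
 \varpi(E_0)^{1-\theta_0}\le e^{-(\ell-\delta)T}.
\end{equation}
Define $\theta(s)$ by \eqref{eq:theta}. Since $(1-\theta(s))T\le T-s$, estimate \eqref{eq:V1} implies
\begin{equation}\label{eq:V1b}
 \|V^1(s)\|_{\theta(s)}\le Ce^{-\delta(T-s)}.
\end{equation}

\step{Step 2. Linearization at the Plane Wave.}
The linearization of \eqref{eq:v} at $V^0$ is
\[
 (\cD f)_n=2\iu a^2f_n+\iu a^2e^{2\iu a^2s}\overline{f_{-n}}.
\]
With $\xi=e^{-\iu a^2s}f$, the pair $(\xi_n,\overline{\xi_{-n}})^\top$ solves the linear system with matrix
\[
 B_n=\iu\begin{pmatrix}a^2-K_n^2&a^2\\-a^2&K_n^2-a^2\end{pmatrix},\qquad B_n^2=K_n^2(2a^2-K_n^2)I .
\]
The diagonal part is skew-Hermitian, so $\|e^{\tau B_n}\|\le e^{a^2\tau}$ for all $n$ and $\tau\ge0$. For $n=0$ we have $e^{\tau B_0}=I+\tau B_0$. For $|K_n|>2a$ we have $\|B_n\|\le K_n^2$ and $B_n^2=-\Omega^2I$ with $\Omega\ge K_n^2/\sqrt2$, so $\|e^{\tau B_n}\|\le1+\sqrt2$. Thus, with $\tau=s-s'$,
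\[
 |f_n(s)|\le C\bigl(1+\tau+e^{a^2\tau}\one_{E_0}(n)\bigr)\bigl(|f_n(s')|+|f_{-n}(s')|\bigr).
\]
By \eqref{eq:holder}, \eqref{eq:E0} and $a^2\le\ell+4\delta$,
\begin{equation}\label{eq:prop0}
 \|f(s)\|_{\theta(s)}\le Ce^{5\delta(s-s')}\|f(s')\|_{\theta(s')},\qquad0\le s'\le s\le T .
\end{equation}

\step{Step 3. Tube Stability.}
Fix $n_*$ with $|c(n_*)|^2=S_*$. Let $\tilde v$ solve $\cD\tilde v=\iu\cN(\tilde v,\tilde v,\tilde v)$ with
\begin{equation}\label{eq:tube}
 \|\tilde v(0)-V(0)\|_{\theta_0}\le w(n_*)\eps^{1/4}.
\end{equation}
Put $\beta(s)=\|\tilde v(s)-V(s)\|_{\theta(s)}$, and suppose that $\beta\le2/T$ on $[0,s_1]$. The difference $\tilde v-V$ solves the linear equation of Step~2 with a source. By Lemma~\ref{lem:algebra} and \eqref{eq:V1b}, the source has $X_{\theta(s)}$ norm at most $C(e^{-\delta(T-s)}+\beta(s))\beta(s)$. Hence \eqref{eq:prop0} gives, for $s\le s_1$,
\[
 e^{-5\delta s}\beta(s)\le C\eps^{1/4}+C\int_0^s\Bigl(e^{-\delta(T-s')}+\frac2T\Bigr)e^{-5\delta s'}\beta(s')\,ds'.
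\]
The factor in parentheses has integral at most $\delta^{-1}+2$. By Gronwall's inequality,
\[
 \beta(s_1)\le Ce^{5\delta T}\eps^{1/4}\le C\eps^{1/8}\le1/T .
\]
Lemma~\ref{lem:boot} shows that $\tilde v$ exists on $[0,T]$ and $\|\tilde v(T)-V(T)\|_1\le1/T$. Thus $[\tilde v(T)]_\infty=z+o(1)$, uniformly under \eqref{eq:tube}.

\step{Step 4. Gaussian Cost.}
If $v$ solves \eqref{eq:v}, then its Galilean transform
\[
 \tilde v_n(s):=e^{\iu s(K_{n_*}^2+2K_{n_*}K_n)}v_{n_*+n}(s)
\]
solves the same equation, with the same lifespan and $[\tilde v(s)]_\infty=[v(s)]_\infty$. Define $h$ by $h_{n_*+n}=V_n(0)$. If $\|d-h\|_{\theta_0}\le\eps^{1/4}$, then \eqref{eq:tube} holds, and so $|Y_\eps(T/\mu)-z|<\eta$. By the lower bound in \eqref{eq:decay} and by \eqref{eq:V1} with $\theta=s=0$,
\[
 \|h\|_\cH\le\frac a{\sqrt{S_*}}+Aw(n_*)\sum_nw(n)|V^1_n(0)|\le\frac a{\sqrt{S_*}}+Ce^{-\delta T}.
\]
Now \eqref{eq:ball} bounds the lower limit from below by $-(\ell+3\delta)/S_*$. Let $\delta\downarrow0$.
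\end{proof}

\section{The Exact Rate Function and the Sharp Threshold}\label{sec:proofs}

It remains to verify \eqref{eq:H} and \eqref{eq:H2} at logarithmic times and to join the two branches.

\subsection{Choice of Scales}

\begin{lemma}[Admissible Scales]\label{lem:scales}
Let $T\sim\pf|\log\mu|$ with $\pf\in(0,\infty)$.
\begin{enumerate}
\item Hypothesis \eqref{eq:H} holds with $\ell=\sigma_-/\pf$ as $\eps\to0^+$, and with $\ell=\sigma_+/\pf$ along a sequence.
\item Hypothesis \eqref{eq:H2} holds with $\ell=\sigma_-/\pf$ along a sequence. If $\omega$ is regular, it holds as $\eps\to0^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim follows from $2|\log(T^{12}\sqrt\mu)|\sim|\log\mu|$. For the second, take $r_j\to0$ realizing $\sigma_+$ and set $\sqrt\mu=r_j|\log r_j|^{-13}$. Then $T^{12}\sqrt\mu\le r_j$ eventually, and $W$ is nonincreasing.

(ii) Take $r_j\to0$ realizing $\sigma_-$, and let $m_0$ attain $W(r_j)$. Put $r_j'=|\langle m_0,\omega\rangle|\le r_j$ and $\sqrt\mu=r_j'|\log r_j'|$. Then $|K_{m_0}|=1/|\log r_j'|$ and $|\log\mu|\sim2|\log r_j'|\ge2|\log r_j|$. This gives \eqref{eq:H2}.

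Now let $\omega$ be regular and let $\eps$ be any small number. Put $r=\sqrt\mu/|\log\mu|$, let $m_0$ attain $W(r)$, and put $r'=|\langle m_0,\omega\rangle|$. Then $W(r')=W(r)$, so regularity forces $\log r'\sim\log r\sim\log\sqrt\mu$. Therefore $|K_{m_0}|\le1/|\log\mu|$, $\log|K_{m_0}|=o(T)$ and $\log w(m_0)\sim\sigma|\log\mu|$.
\end{proof}

\subsection{Proofs of the Main Theorems}
Suppose that \eqref{eq:H} and \eqref{eq:H2} both hold with the same finite $\ell$. Then, for all $z\in(0,\infty)$ and $\eta>0$,
\begin{equation}\label{eq:local}
 \liminf\eps\log\Pp(|Y_\eps(T/\mu)-z|<\eta)\ge-I_\ell(z).
\end{equation}
Indeed, if $z^2/S\le\ell/S_*$, then $\ell>0$ and $(zS_*/S)^2\le\ell S_*/S<\ell$, so Proposition~\ref{prop:upper}(ii) applies. Otherwise $z^2>\ell$, and Proposition~\ref{prop:lower} applies.

The function $I_\ell$ is continuous. Using \eqref{eq:local} at levels $z'\downarrow z$, together with Proposition~\ref{prop:upper}(i), we obtain
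\begin{equation}\label{eq:tail}
 \lim\eps\log\Pp(Y_\eps(T/\mu)>z)=\lim\eps\log\Pp(Y^*_\eps(T/\mu)>z)=-I_\ell(z).
\end{equation}

\begin{proof}[Proof of Theorem R]
The first assertion is Lemma~\ref{lem:generic}. Put $T=\mu t_\eps$ and $\ell=\sigma/\pf$. By Lemma~\ref{lem:scales}, both hypotheses hold as $\eps\to0^+$. The function $I_\ell$ is continuous and nondecreasing on $[0,\infty]$. Hence Proposition~\ref{prop:upper}(i) gives the upper bound for closed sets, and \eqref{eq:local} gives the lower bound for open sets. The tail formulas are \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem S]
(i) Put $T=\mu t_\eps$. Both upper bounds follow from Lemma~\ref{lem:scales}(i) and Proposition~\ref{prop:upper}(i). Equality for the upper limit follows from \eqref{eq:tail} along the sequence of Lemma~\ref{lem:scales}(ii).

(ii) Put $T=\pf|\log\mu|$ and $\ell=\sigma_-/\pf$. If $\pf\le\pf_*(z)$, then $I_\ell(z)=z^2/S$, and $(z'S_*/S)^2<\ell$ for all $z'$ near $z$. Both parts of Proposition~\ref{prop:upper} are uniform on $[0,T/\mu]$, so letting $z'\downarrow z$ gives persistence. If $\pf>\pf_*(z)$, then $I_\ell(z)<z^2/S$, and persistence fails at the right endpoint by (i).

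(iii) Nonresonance gives $W(r)\to\infty$ as $r\to0^+$. Hence
\[
 T:=\min\bigl\{|\log\mu|,\ (\log W(\mu^{1/4}))^{1/2}\bigr\}
\]
satisfies \eqref{eq:H} with $\ell=\infty$. Proposition~\ref{prop:upper} gives persistence on $[0,T/\mu]$, and $T\ge C$ eventually.

(iv) For every fixed $\pf$, the time $\pf\mu^{-1}|\log\mu|$ eventually lies in $[0,t_\eps]$. By (i), the upper limit is at least $-\sigma_-/(\pf S_*)$. For regular $\omega$, Theorem~R gives the same bound for the lower limit. Since $\sigma_-\le\sigma_\rho<\infty$, we may let $\pf\to\infty$.
\end{proof}

\begin{remark}[One-Sided Decay]
The lower bound on $|c(n)|$ was used only to ensure $S_*<S$ and in Step~4 of Proposition~\ref{prop:lower}. Proposition~\ref{prop:upper} holds for every $c\not\equiv0$ with $|c|\le A/w$; sequences of finite cost are then required to vanish wherever $c$ does. For such $c$, Theorem~S(iii) remains true, and the Gaussian rate persists for all $\pf<\pf_*(z)$. This contains the persistence theorem of \cite{XL26b}. If $\omega$ is Diophantine and $c$ decays faster than every power, then $\rho$ can be taken arbitrarily large, and persistence holds for every $\pf$.
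\end{remark}

\begin{remark}[Optimality of the Critical Time Scale without Arithmetic Conditions]\label{rem:baire}
Let $T_\eps\le|\log\eps|$ tend to infinity, however slowly. For each $m\ne0$, choose $0<r_m<w(m)^{-2}$ so small that $T_\eps\ge w(m)$ whenever $\sqrt\mu\le r_mw(m)$. The nonresonant vectors $\omega$ with $|\langle m,\omega\rangle|<r_m$ for infinitely many $m$ form a residual set. For such $\omega$, take $\sqrt\mu=w(m)|\langle m,\omega\rangle|$ along these $m$. Then \eqref{eq:H} and \eqref{eq:H2} hold with $m_0=m$ and $\ell=0$. By \eqref{eq:tail}, the rate at time $T_\eps/\mu$ is zero along this sequence, at every level $z>0$.
\end{remark}

\end{document}
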